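\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CJ}{\mathcal{J}}
\newcommand{\del}{\partial}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Quantum Jet Bundles from a Spencer Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Majid and Sim\~ao which constructs jet bimodules of all orders over a possibly noncommutative algebra $A$ from a suitable flat torsion free bimodule connection $\nabla$. We subtract from $\nabla$ the tautological map that splits off the first factor of a tensor. For the resulting connection on the tensor algebra, parallel maps and flat sections are determined by their degree 0 parts. It follows at once that the braided shuffle product is associative and that jet prolongation is an algebra map, and the jet bimodule is then obtained by restriction of scalars. The same argument covers jets of a vector bundle.
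\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

In the constructive approach to noncommutative geometry \cite{BegMa}, a space is described by an algebra $A$ with a differential graded algebra $(\Omega,\extd)$, and a vector bundle by a bimodule. Majid and Sim\~ao \cite{MaSim} brought jet bundles into this setting and have since applied them to variational calculus \cite{MaSim:var}. Their jets of order $k$ are
\[ \CJ^k_A=A\oplus\Omega^1\oplus\Omega^2_S\oplus\cdots\oplus\Omega^k_S,\]
where $\Omega^n_S$ consists of the $n$-fold tensors of 1-forms killed by every adjacent wedge product. A bimodule connection $\nabla$ on $\Omega^1$ provides a prolongation map $j^k$ by repeated differentiation, and its braiding $\sigma$ provides a shuffle product $\odot$. Their main result \cite[Thm~4.8]{MaSim} is that, under five conditions on $\nabla$, multiplication by $j^k(a)$ on either side makes $\CJ^k_A$ an $A$-bimodule and $j^k$ a bimodule map. We give a simpler proof of this theorem, and of its vector bundle version \cite[Thm~5.9]{MaSim}, with no change in the hypotheses.

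The proof in \cite{MaSim}, which is the only one we know of, proceeds by identities for braided binomials. It derives the braid relations, proves a product formula for the binomials, commutes them past the connection, and establishes a Leibniz rule of each order. The bimodule axioms are then checked by rearranging sums, and further inductions are needed for vector bundles. We replace all of this by one uniqueness statement. Let $T$ be the tensor algebra of $\Omega^1$ over $A$ and let $\del\colon T\to\Omega^1\tens_A T$ split off the first factor. Then
\[ D=\nabla-\del\]
is a bimodule connection, and the recursion that defines $\odot$ lets us read off that $\odot$ is parallel for $D$. Parallel maps into $T$ and flat sections of $D$ are determined by their degree 0 parts. Hence associativity of $\odot$ and the identity $j(ab)=j(a)\odot j(b)$ need only be checked in $A$, where they are trivial. What remains is to see that everything lands in the symmetric tensors, and this reduces to two calculations of second order.

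Section~\ref{secpre} fixes the definitions, Section~\ref{secJA} proves the main theorem and Section~\ref{secJE} treats vector bundles. No result of \cite{MaSim} is used, and the only background assumed is the tensor product of bimodule connections.

Several of the ingredients have a history. The product $\odot$ on symmetric forms is from \cite{MaSim}, where it is also observed that $\sigma$ and $\odot$ are covariantly constant for $\nabla$. The operator $D$ is a form of the Spencer operator \cite{Spe}, or Grothendieck connection, and the method of multiplying flat sections is familiar from Fedosov quantisation \cite{Fed,EmmWei}. Flood, Mantegazza and Winther constructed jet functors on left modules without a background connection \cite{FMW}, as well as noncommutative Spencer operators for them \cite{FMW:con}. Our uniqueness lemma is a version for connections of the universal property of the cotensor coalgebra, by which quantum shuffle algebras are usually constructed \cite{Nic,Ros}. On the dual side, Beggs and Brzezi\'nski \cite{BegBrz} placed the tensor algebra of vector fields in the centre of the category of bimodule connections. Our contribution is to use $D$, as a bimodule connection on the whole of $T$, to obtain the algebra structure and both jet actions together.

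The classical picture behind the proof is as follows. In affine coordinates $x^i$, an infinite jet is a power series $u(x,y)$ in fibre variables $y^i$, and the prolongation of a function $a$ is the Taylor series of $a(x+y)$. These Taylor series are exactly the solutions of
\[ \sum_i\extd x^i\tens\left(\frac{\del u}{\del x^i}-\frac{\del u}{\del y^i}\right)=0.\]
The operator here is a derivation and a solution is fixed by its value at $y=0$, so taking Taylor series is multiplicative. Our $\nabla$ and $\del$ play the roles of the two derivatives.

\section{Preliminaries}\label{secpre}

Let $A$ be a unital algebra over a field and $(\Omega,\extd)$ a differential graded algebra with $\Omega^0=A$, generated by $A$ and $\extd A$. All tensor products are over $A$. A subscript $i$ on a map means that it is applied to the tensor factors $i,i+1$.

A {\em bimodule connection} \cite{DVM,Mou} on an $A$-bimodule $M$ is a linear map $\nabla_M\colon M\to\Omega^1\tens M$ such that
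\[ \nabla_M(am)=\extd a\tens m+a\nabla_Mm,\qquad \nabla_M(ma)=(\nabla_Mm)a+\sigma_M(m\tens\extd a)\]
for a bimodule map $\sigma_M\colon M\tens\Omega^1\to\Omega^1\tens M$, called its braiding. Its curvature is $R_M=(\extd\tens\id-\id\wedge\nabla_M)\nabla_M$, and it is {\em flat} if $R_M=0$. The tensor product of two bimodule connections is the bimodule connection
\[ \nabla_{M\tens N}=\nabla_M\tens\id+(\sigma_M\tens\id)(\id\tens\nabla_N),\qquad \sigma_{M\tens N}=(\sigma_M\tens\id)(\id\tens\sigma_N).\]
This operation is associative with unit $(A,\extd)$, see \cite[Chap.~3]{BegMa}. We call a bimodule map $f\colon M\to N$ {\em parallel} if $\nabla_Nf=(\id\tens f)\nabla_M$. Sums and composites of parallel maps are clearly parallel, and we have the following standard fact.

\begin{lemma}\label{lempar} A parallel map $f\colon M\to N$ obeys $(\id\tens f)\sigma_M=\sigma_N(f\tens\id)$. Tensor products of parallel maps are parallel.
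\end{lemma}
\begin{proof} The elements $m\tens\extd a$ span $M\tens\Omega^1$, and $\sigma_M(m\tens\extd a)=\nabla_M(ma)-(\nabla_Mm)a$. Applying $\id\tens f$ gives the first claim. The second then follows from the formula for $\nabla_{M\tens N}$.
\end{proof}

Now fix a bimodule connection $\nabla$ on $\Omega^1$ with braiding $\sigma$. Set $T^n=(\Omega^1)^{\tens n}$, with $T^0=A$, and $T=\bigoplus_nT^n$. We write $\nabla$ for all the induced tensor product connections, so that $\nabla=\extd$ on $A$ and $\nabla^n$ denotes the $n$-fold iterate. The braiding of $T^n$ is $\sigma_1\cdots\sigma_n$. The five conditions of \cite{MaSim} are as follows.
\begin{enumerate}
\item[(a)] {\em Torsion free:} $\wedge\nabla=\extd$ on $\Omega^1$.
\item[(b)] {\em Flat:} $R_{\Omega^1}=0$.
\item[(c)] {\em $\wedge$-compatible:} $\Omega^2$ has a bimodule connection for which $\wedge\colon T^2\to\Omega^2$ is parallel.
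\item[(d)] {\em Extendable:} $\wedge_1\sigma_2\sigma_1=\tau\wedge_2$ on $T^3$ for a bimodule map $\tau\colon\Omega^1\tens\Omega^2\to\Omega^2\tens\Omega^1$.
\item[(e)] {\em Leibniz compatible:} $\nabla\sigma=\sigma_2\nabla$ on $T^2$, that is, $\sigma$ is parallel.
\end{enumerate}
Applying (a) to $\omega a$ gives $\wedge\sigma(\omega\tens\extd a)=-\omega\wedge\extd a$. Hence (a) implies
\begin{equation}\label{torsion} \wedge(\id+\sigma)=0.\end{equation}

Throughout, $E$ is a bimodule with a bimodule connection. The main theorem needs only the case $(E,\nabla_E)=(A,\extd)$, which is flat, but it costs nothing to carry $E$ along in the lemmas. We define the {\em quantum symmetric forms}
\[ \Omega^n_S(E)=\bigcap_{1\le i<n}\ker\wedge_i\ \subseteq\ T^n\tens E,\qquad \Omega^n_S=\Omega^n_S(A).\]
A {\em series} in a graded space is a possibly infinite formal sum with one term in each degree. The maps below extend to series degree by degree, since each degree of the output receives only finitely many contributions. The {\em prolongation} of $s\in E$ is the series
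\[ j_E(s)=s+\nabla s+\nabla^2s+\cdots\]
in $T\tens E$, and $j^k_E(s)$ is its part of degree at most $k$. We omit the subscript when $E=A$.

\section{Jet bundles $\CJ^k_A$ over a noncommutative algebra}\label{secJA}

We assume (a)--(e) from now on. We first show that $j$ is an algebra map into series in $T$, and then restrict to symmetric forms.

\subsection{The Spencer connection and the shuffle product}\label{secD}

Let $\del\colon T\to\Omega^1\tens T$ be zero on $A$ and the identification $T^{n+1}=\Omega^1\tens T^n$ in higher degrees. This is a bimodule map, so
\[ D=\nabla-\del\]
is a bimodule connection on $T$ with the same braiding $\sigma_T$ as $\nabla$. We also write $D$ for the connection on a tensor product in which each factor $T$ carries $D$ in place of $\nabla$, and we speak of $D$-parallel maps. Thus $D=\nabla-\del\tens\id$ on $T\tens E$, while on $T\tens T$,
\[ D=\nabla-\delta,\qquad \delta=\del\tens\id+(\sigma_T\tens\id)(\id\tens\del).\]

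\begin{lemma}\label{lemunique}
\begin{enumerate}
\item A series $u=\sum_nu_n$ in $T\tens E$ obeys $Du=0$ iff $u=j_E(u_0)$.
\item A parallel map $f=\sum_n f_n\colon(M,\nabla_M)\to(T\tens E,D)$ is determined by its degree 0 component $f_0\colon M\to E$.
\end{enumerate}
\end{lemma}
\begin{proof} The component of $Du$ in $T^{n+1}\tens E$ is $\nabla u_n-u_{n+1}$, which gives (1). Likewise, the equation $Df=(\id\tens f)\nabla_M$ is the recursion $f_{n+1}=\nabla f_n-(\id\tens f_n)\nabla_M$, which gives (2).
\end{proof}

\begin{definition}\label{defshuffle} The {\em shuffle product} $\odot\colon T\tens T\to T$ has components $\odot_{p,q}\colon T^p\tens T^q\to T^{p+q}$ given by $\odot_{p,0}=\id$, $\odot_{0,q}=\id$ and
\[ \odot_{p,q}=\id\tens\odot_{p-1,q}+(\id\tens\odot_{p,q-1})\sigma_1\cdots\sigma_p,\qquad p,q\ge1.\]
\end{definition}

Here $\odot_{p,q}$ is the braided binomial $\left[{p+q\atop q},\sigma\right]$ of \cite[Def.~4.2]{MaSim}, so this is the product used there. In terms of $\del$ and $\delta$, the definition says that $\odot$ is the product of $A$ in degree 0 and that
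\begin{equation}\label{recursion} \del\circ\odot=(\id\tens\odot)\delta.\end{equation}

\begin{proposition}\label{propalg} The product $\odot$ is $D$-parallel, associative and has unit $1\in A$. Moreover, $j(1)=1$ and $j(ab)=j(a)\odot j(b)$ for all $a,b\in A$.
\end{proposition}
\begin{proof} Each $\odot_{p,q}$ is a sum of composites of maps $\sigma_i$, so it is parallel for $\nabla$ by (e) and Lemma~\ref{lempar}. That is, $\nabla\circ\odot=(\id\tens\odot)\nabla$. Subtracting (\ref{recursion}) shows that $\odot$ is $D$-parallel.

By Lemma~\ref{lempar} again, $\odot(\odot\tens\id)$ and $\odot(\id\tens\odot)$ are $D$-parallel. Both have degree 0 component $x\tens y\tens z\mapsto x_0y_0z_0$, so they are equal by Lemma~\ref{lemunique}(2).

Next, $D$ kills $j(a)$ and $j(b)$, hence $j(a)\tens j(b)$, and hence $j(a)\odot j(b)$. The last series has degree 0 part $ab$, so it equals $j(ab)$ by Lemma~\ref{lemunique}(1). The claims about $1$ follow from Definition~\ref{defshuffle} and $\extd1=0$.
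\end{proof}

\subsection{Quantum symmetric forms}\label{secsym}

We now show that prolongations are symmetric and that products of symmetric forms are symmetric. In each case it is enough to look at the square of an operator, first $\nabla$ and then $\delta$.

\begin{lemma}\label{lemderiv} If $\nabla_E$ is flat then $\nabla^ns\in\Omega^n_S(E)$ for all $s\in E$ and $n\ge0$.
\end{lemma}
\begin{proof} By (a) and (\ref{torsion}), $\wedge_1\nabla(\omega\tens s)=\extd\omega\tens s-\omega\wedge\nabla s$, so the curvature of any bimodule connection is $\wedge_1\nabla^2$. This therefore vanishes on $E$ and, by (b), on $\Omega^1$. For $\omega\in\Omega^1$ and $y\in T^m\tens E$, we differentiate $\nabla(\omega\tens y)=\nabla\omega\tens y+\sigma_1(\omega\tens\nabla y)$ once more and use (e) to obtain
\[ \nabla^2(\omega\tens y)=\nabla^2\omega\tens y+(\id+\sigma_1)\sigma_2(\nabla\omega\tens\nabla y)+\sigma_2\sigma_1(\omega\tens\nabla^2y).\]
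Now $\wedge_1$ kills the first term by (b) and the second by (\ref{torsion}), and it sends the third to $\tau_1(\omega\tens\wedge_1\nabla^2y)$ by (d). By induction on $m$, we have $\wedge_1\nabla^2=0$ on all of $T\tens E$. Finally, each $\wedge_i$ is parallel by (c) and Lemma~\ref{lempar}, which means $\wedge_{i+1}\nabla=\nabla\wedge_i$. Hence
\[ \wedge_i\nabla^ns=\nabla^{i-1}\bigl({\wedge_1}\nabla^2(\nabla^{n-i-1}s)\bigr)=0,\qquad 1\le i<n.\qedhere\]
\end{proof}

\begin{lemma}\label{lemclosed} If $z\in T^p\tens T^q\tens E$ is killed by $\wedge_i$ for all $i\ne p$ with $1\le i<p+q$, then $(\odot\tens\id)z\in\Omega^{p+q}_S(E)$. In particular, $\Omega^p_S\odot\Omega^q_S\subseteq\Omega^{p+q}_S$.
\end{lemma}
\begin{proof} Think of a shuffle as dealing 1-forms from two piles onto a third. Let $T^{m,r,t}$ be a copy of $T^{m+r+t}\tens E$ with the 1-forms grouped into consecutive blocks of lengths $m,r,t$. Let $\delta$ act on the last two blocks, with the 1-form that it splits off joining the first block. Then $\delta=\lambda+\rho$, where
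\[ \lambda=\id\colon T^{m,r,t}\to T^{m+1,r-1,t},\qquad \rho=\sigma_{m+1}\cdots\sigma_{m+r}\colon T^{m,r,t}\to T^{m+1,r,t-1},\]
with $\lambda=0$ if $r=0$ and $\rho=0$ if $t=0$. Regard $z$ as an element of $T^{0,p,q}$ and fix $1\le i<p+q$. By (\ref{recursion}) applied $i+1$ times, $(\odot\tens\id)z$ is obtained from $\delta^{i+1}z$ by a map that leaves the first $i+1$ factors alone. It therefore suffices to prove that $\wedge_i\delta^{i+1}z=0$.

Call $w\in T^{m,r,t}$ {\em admissible} if it is killed by every adjacent wedge product within the second block and within the third block. Thus $z$ is admissible. The map $\lambda$ preserves admissibility, since it only shortens the second block. So does $\rho$: it is the braiding of the second block, which commutes with the wedge products in that block by (c) and Lemma~\ref{lempar}, and it does not touch what remains of the third block. Hence $\delta^{i-1}z$ is a sum of admissible elements $w\in T^{m,r,t}$ with $m=i-1$, and it is enough to see that $\wedge_i$ kills
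\[ \delta^2w=\lambda^2w+(\lambda\rho+\rho\lambda)w+\rho^2w.\]
The first term is zero unless $r\ge2$, in which case it is $w$ and $\wedge_iw=0$. The second is $(\sigma_i+\id)\rho\lambda w$, which is killed by (\ref{torsion}). The third is zero unless $t\ge2$. In that case, commuting maps that act on disjoint factors gives
\[ \rho^2=(\sigma_{i+1}\cdots\sigma_{i+r})(\sigma_i\cdots\sigma_{i+r-1})=(\sigma_{i+1}\sigma_i)(\sigma_{i+2}\sigma_{i+1})\cdots(\sigma_{i+r}\sigma_{i+r-1}).\]
Using (d) $r$ times, we find $\wedge_i\rho^2w=\tau_i\cdots\tau_{i+r-1}\wedge_{i+r}w$. This is zero because $\wedge_{i+r}$ acts on the first two factors of the third block.
\end{proof}

The three cancellations here also underlie \cite[Lem.~4.3]{MaSim}. Classically, they express that the bar differential of a graded-commutative algebra is a derivation of the shuffle product \cite{EilMac}. Lemma~\ref{lemderiv} contains the flat case of the formula for the curvature of a tensor product in \cite[Chap.~4]{BegMa}.

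\subsection{Jet bimodules $\CJ^k_A$}

We can now prove the main result.

\begin{theorem}[{\cite[Thm~4.8]{MaSim}}]\label{thmJA} Let $\nabla$ be a bimodule connection on $\Omega^1$ obeying {\rm(a)--(e)} and let $k\ge0$. Then $\CJ^k_A=\bigoplus_{n\le k}\Omega^n_S$ is an $A$-bimodule under
\[ a\bullet_k\omega=j^{k-l}(a)\odot\omega,\qquad \omega\bullet_ka=\omega\odot j^{k-l}(a),\qquad a\in A,\ \omega\in\Omega^l_S,\]
and $j^k\colon A\to\CJ^k_A$ is a bimodule map. For $k\ge1$, the map $\pi_k\colon\CJ^k_A\to\CJ^{k-1}_A$ that discards the top degree is a bimodule surjection with $\pi_kj^k=j^{k-1}$.
\end{theorem}
\begin{proof} By Proposition~\ref{propalg} and Lemma~\ref{lemclosed}, $\CJ^\infty_A=\prod_n\Omega^n_S$ is a unital algebra under $\odot$. By Proposition~\ref{propalg} and Lemma~\ref{lemderiv}, $j\colon A\to\CJ^\infty_A$ is a unital algebra map. The series with no terms of degree $\le k$ form an ideal with quotient $\CJ^k_A$. Hence $\CJ^k_A$ is an algebra, and $j^k$ and $\pi_k$ are unital algebra maps with $\pi_kj^k=j^{k-1}$.

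The stated actions are left and right multiplication by $j^k(a)$ in this algebra. They therefore make $\CJ^k_A$ a bimodule, and make $j^k$ and $\pi_k$ bimodule maps.
\end{proof}

The inclusion of $A$ in degree 0 is a second algebra map to $\CJ^k_A$, and it gives the actions inherited from $\Omega^1$. Thus we also have a bimodule if we use $\bullet_k$ on one side and the inherited action on the other.

\section{Jets $\CJ^k_E$ for a vector bundle}\label{secJE}

Following \cite{MaSim}, we now suppose that $\nabla_E$ is flat and obeys the analogues of (d) and (e). That is, $\wedge_1\sigma_{E,2}\sigma_{E,1}=\tau_E\wedge_2$ for a bimodule map $\tau_E\colon E\tens\Omega^2\to\Omega^2\tens E$, and $\sigma_E$ is parallel. We set
\[ \CJ^k_E=\bigoplus_{n\le k}\Omega^n_S(E).\]
In \cite{MaSim}, the summands are written $\Omega^n_S\tens E$ and are identified with the joint kernels $\Omega^n_S(E)$, see the proofs of Proposition~5.3 and Lemma~5.7 there. The two agree whenever $E$ is flat as a left $A$-module, and in particular for the projective modules that represent vector bundles. We work with the joint kernels and so need no assumption of this kind.

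Let $c\colon E\tens T\to T\tens E$ be $\sigma_{E,n}\cdots\sigma_{E,1}$ on $E\tens T^n$. For $x\in T$ and $z\in T\tens E$, define
\[ x\odot_Ez=(\odot\tens\id)(x\tens z),\qquad z\odot_Ex=(\odot\tens\id)(\id\tens c)(z\tens x).\]

\begin{theorem}[{\cite[Thm~5.9]{MaSim}}]\label{thmJE} Let $\nabla$ obey {\rm(a)--(e)} and let $\nabla_E$ be flat, extendable and Leibniz compatible. Then $\CJ^k_E$ is an $A$-bimodule under
\[ a\bullet_kz=j^{k-l}(a)\odot_Ez,\qquad z\bullet_ka=z\odot_Ej^{k-l}(a),\qquad a\in A,\ z\in\Omega^l_S(E),\]
and $j^k_E\colon E\to\CJ^k_E$ is a bimodule map. For $k\ge1$, the map $\pi_k\colon\CJ^k_E\to\CJ^{k-1}_E$ that discards the top degree is a bimodule surjection with $\pi_kj^k_E=j^{k-1}_E$.
\end{theorem}
\begin{proof} (1) The map $c$ is parallel for $\nabla$ because $\sigma_E$ is, and its definition gives
\[ (\del\tens\id)c=(\id\tens c)(\sigma_E\tens\id)(\id\tens\del).\]
Subtracting, $c$ is $D$-parallel, and hence so are both products $\odot_E$. Each of the three associativity axioms for a $(T,\odot)$-bimodule now equates two $D$-parallel maps into $T\tens E$. They agree in degree 0 because $E$ is an $A$-bimodule, so they are equal by Lemma~\ref{lemunique}(2). Clearly $1$ acts as the identity. Similarly, Lemma~\ref{lemunique}(1) gives
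\begin{equation}\label{jE} j(a)\odot_Ej_E(s)=j_E(as),\qquad j_E(s)\odot_Ej(a)=j_E(sa),\end{equation}
since in each case both sides are killed by $D$ and agree in degree 0.

(2) Let $x\in\Omega^n_S$ and $z\in\Omega^l_S(E)$. Lemma~\ref{lemclosed} applied to $x\tens z$ shows that $x\odot_Ez$ is symmetric. Next, $\wedge_i\sigma_{E,i+1}\sigma_{E,i}=\tau_{E,i}\wedge_{i+1}$, and the other crossings in $c$ act on factors disjoint from the wedge product that they have to pass. Hence $\wedge_ic(s\tens x)=0$ for all $s\in E$ and $1\le i<n$. Lemma~\ref{lemclosed} therefore applies to $(\id\tens c)(z\tens x)$ and shows that $z\odot_Ex$ is symmetric.

(3) By (1) and (2), $\prod_n\Omega^n_S(E)$ is a bimodule over the algebra $\CJ^\infty_A$, and hence over $A$ via $j$. It contains the image of $j_E$ by Lemma~\ref{lemderiv}, and $j_E$ is a bimodule map by (\ref{jE}). The series with no terms of degree $\le k$ form a sub-bimodule. Passing to the quotients for $k$ and $k-1$ gives all of the claims.
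\end{proof}

\section{Concluding remarks}\label{seccon}

Under the hypotheses of Theorem~\ref{thmJA}, the identities on which the original proof rests can be read off from ours. The braid relation $\sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1$ is Lemma~\ref{lempar} for $f=\sigma$. The product formula for braided binomials \cite[Lem.~4.4]{MaSim} and the higher Leibniz rules \cite[Lem.~4.7]{MaSim} are the homogeneous components of Proposition~\ref{propalg}. Also, we never needed inclusions such as $\Omega^{n+1}_S\subseteq\Omega^1\tens\Omega^n_S$, so no flatness or projectivity of $\Omega^1$ as a module is implicit in the argument.

The proof also separates the roles of the five conditions. Section~\ref{secD} uses only (e). Conditions (a), (c) and (d) make the symmetric forms a subalgebra, and (b) is used only to show that $j$ lands in it. For a Leibniz compatible connection with curvature, Proposition~\ref{propalg} therefore still gives jet bimodules built on all of $T$, a possibility raised at the end of \cite{MaSim}. To stay within the symmetric forms in that case, it would be natural to add higher order terms to $D$, as in \cite{Fed,EmmWei}. We have not pursued this here.

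\end{document}
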